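\documentclass[prd,amsmath,amssymb,twocolumn,10pt,nofootinbib]{revtex4-1}
\newcommand{\JSD}{{\rm JSD}}
\newcommand{\KLD}{{\rm KLD}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\re}{{\rm Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Guaranteed robustness of amortized simulation-based inference to transient noise in gravitational-wave ringdowns, and its exact cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringdown signals in gravitational-wave (GW) data determine the mass and spin of a remnant black hole. Amortized neural posterior estimation extracts these parameters quickly, but a recent study found that it can fail when a glitch overlaps the signal, and its network was tied to one noise spectrum. In this work, we show analytically that one network, trained on glitch-free white noise, can serve for any known noise spectrum with a guarantee against glitches. The data are passed through a filter that uses only later samples, and Gaussian noise is added where the glitch may have power. For every glitch within a chosen spectral envelope, whatever its time and shape, the Jensen-Shannon divergence between the clean and contaminated outputs is at most a preset value $\epsilon^2/8$, and the loss of coverage is bounded explicitly. We prove that no ringdown-only method with the same stability retains more Fisher information. For glitches in a frequency band with signal-to-noise ratio (SNR) up to $R$, the smallest attainable error on a complex mode frequency grows by exactly $(1+R^2/\epsilon^2)^{\omega/2}$, where $\omega<1$ is the harmonic measure of the band seen from that frequency. The best worst-case error on mass and spin at signal SNR $\rho$ is of order $(1+R)^{\omega}/\rho$. Up to an iterated logarithm, this rate is also reached without knowing $R$. Band-limited glitches can therefore be tolerated up to an SNR of order $\rho^{1/\omega}$, whereas the Gaussian likelihood fails at order $\rho$. For a GW150914-like remnant and the band $[30,250]$ Hz, $\omega\approx0.47$.
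\end{abstract}

\maketitle

\section{Introduction}

Since the observation of GW150914~\cite{GW150914}, gravitational waves (GW) have given direct access to newly formed black holes. The last stage of a merger signal, the ringdown, is a sum of quasi-normal modes (QNM) whose frequencies and damping times are fixed by the remnant mass and spin~\cite{BCW}. To keep this measurement independent of the merger, ringdown analyses discard the data before a chosen start time~\cite{IsiFarr}. The remaining signal is very short, so any filtering must be done with care~\cite{Siegel}, and a single noise transient, or glitch, can cover most of it.

Growing event rates have motivated amortized neural posterior estimation (NPE)~\cite{Dax}, and neural estimators have been applied to ringdowns~\cite{Crisostomi,Pacilio}. Liu \emph{et al.}~\cite{Liu} trained an amortized ringdown estimator, checked its calibration in Gaussian noise, and then injected simulated blip glitches. They measured the Jensen-Shannon divergence (JSD) between the clean and contaminated posteriors. It was largest for early glitches and tended to grow with the glitch signal-to-noise ratio (SNR). They concluded that the pipeline is reliable only under certain conditions, and named its fixed power spectral density (PSD) as the main further limitation. Glitch-induced biases have also been mapped for likelihood-based analyses of full signals~\cite{Hourihane,Lecoeuche}.

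Several remedies exist. Training on contaminated simulations works well in tests on the simulated glitch families~\cite{Sun23,Sun26}. Outside GW astronomy, NPE has been stabilized by penalizing its sensitivity to the input~\cite{Gloeckler} and by adapting its summary statistics at test time~\cite{Khoo}. Bharti \emph{et al.}~\cite{Bharti} gave an amortized method with a proof of robustness, which concerns outliers among independent, identically distributed observations. To our knowledge, no earlier work bounds the response of a ringdown network uniformly over glitch time and shape, or determines how much ringdown precision such a bound must cost.

Here we solve both problems for glitches specified by a spectral envelope, and we remove the restriction to one PSD at the same time. We build on several known ideas. Adding noise at inference time to certify a network is called randomized smoothing~\cite{Lecuyer,Cohen}. Our filter is the classical outer factor of a spectrum~\cite{Rudin}, the time reverse of the minimum-phase filters used in low-latency searches~\cite{Kennington}. The fact that a suitable filter only rescales a QNM underlies the rational filters of Ma \emph{et al.}~\cite{Ma}. Our lower bounds use the argument behind Stam's inequality~\cite{Stam}, which has a close counterpart for estimation under privacy constraints~\cite{PPCR}, and the two-point method of optimal recovery~\cite{Donoho}. The new results are the exact reduction of robust ringdown inference to a single white-noise problem, the optimality of this reduction, and the resulting law for the cost of a glitch.

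Section~\ref{sec2} describes the model, the data conditioning and the statistical tools. Section~\ref{sec3} treats clean data first and then derives the guarantees and their cost. Section~\ref{sec4} gives our conclusions. All results are analytic, and we report no simulations.

\section{Methodology}\label{sec2}

\subsection{Ringdown waveform}

We consider one detector with sampling interval $\Delta t$. As in Ref.~\cite{Liu}, the start time and the extrinsic parameters are known. The available data are $x_t=h_t(\theta)+n_t+g_t$ for $t=0,1,2,\dots$, where
\begin{equation}
h_t(\theta)=\re\sum_j c_jz_j^t,\quad z_j=e^{(2\pi if_j-1/\tau_j)\Delta t}.
\label{wave}
\end{equation}
The sum runs over finitely many distinct modes with $0<f_j<1/(2\Delta t)$. The parameters $\theta$ are the complex amplitudes $c_j$ together with either the $z_j$ themselves or the pair $\beta=(M_f,\chi_f)$ that determines them. Nothing is assumed about the signal at $t<0$.

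We write $\av{F}=\int_{-\pi}^{\pi}F(\nu)\,d\nu/2\pi$, with $\nu=2\pi f\Delta t$, and define Fourier transforms by $g_t=\av{\tilde g e^{i\nu t}}$. The noise $n$ is stationary and Gaussian. Its PSD $S(\nu)$ is known and lies between two positive constants. The symbol $\|\cdot\|$ denotes the Euclidean norm over $t\ge0$, and $\|\cdot\|_N$ the norm over the first $N$ samples.

\subsection{Glitch model}

A glitch $g$ is a real square-summable sequence, which may begin before $t=0$. It does not depend on the Gaussian noise. Its SNR is $\rho_g=\|g\|_S$, where $\|g\|_S^2=\av{|\tilde g|^2/S}$. Given a bounded even envelope $\Lambda(\nu)\ge0$, we call $g$ \emph{admissible} if
\begin{equation}
\|g\|_\Lambda^2\equiv\av{\frac{|\tilde g|^2}{S\Lambda}}\le1 .
\label{class}
\end{equation}
Where $\Lambda=0$, we require $\tilde g=0$ and set the integrand to zero. This condition ignores the Fourier phases, so it places no restriction on the arrival time or on the number of pulses.

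The main example is $\Lambda=R^2\mathbf 1_B$, where $B$ is a band $f_-\le|f|\le f_+$. It admits exactly the glitches in $B$ with $\rho_g\le R$. A glitch of finite duration has some power outside any band. If this is at most a fraction $\eta$ of $\rho_g^2$, and $\rho_g\le R$, the glitch is admissible for
\begin{equation}
\Lambda=2R^2\left(\mathbf 1_B+\eta\,\mathbf 1_{B^c}\right).
\label{leak}
\end{equation}

\subsection{Data conditioning and amortized NPE}\label{sec2.3}

The network $q(\vartheta|y)$ is trained once, on $N$ samples of $h(\vartheta)$ plus white noise of unit variance. It sees no glitches and no detector PSD during training. Its architecture is arbitrary.

For a given event, we choose a tolerance $\epsilon>0$ and define
\begin{align}
S_\epsilon&=S\,(1+\Lambda/\epsilon^2),\\
W(z)&=\exp\av{-\frac12\,\frac{e^{i\nu}+z}{e^{i\nu}-z}\ln S_\epsilon}=\sum_{k\ge0}w_kz^k .
\label{outer}
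\end{align}
This is an outer function~\cite{Rudin}. Both $W$ and $1/W$ are bounded and analytic for $|z|<1$, and $|W(e^{i\nu})|^2=1/S_\epsilon$ almost everywhere. The $w_k$ are real because $S_\epsilon$ is even. We write $W_0$ for the filter with $\Lambda=0$.

The input to the network is
\begin{equation}
y_t=(Wx)_t+\zeta_t,\qquad (Wx)_t=\sum_{k\ge0}w_kx_{t+k}.
\label{cond}
\end{equation}
Here $\zeta$ is simulated stationary Gaussian noise, independent of $x$, with PSD
\begin{equation}
Z=1-|W|^2S=\frac{\Lambda}{\epsilon^2+\Lambda}.
\label{Z}
\end{equation}
The series in Eq.~(\ref{cond}) converges absolutely for $h$ and $g$, and in mean square for $n$. It uses no data before the start time.

Let $T$ be the map that replaces each $c_j$ by $c_j'=c_jW(z_j)$ and leaves the other parameters alone. It is invertible because $W$ has no zeros. A posterior sample is obtained by drawing $\zeta$, drawing $\vartheta$ from $q(\cdot|y)$, and returning $T^{-1}\vartheta$. We denote its distribution by $Q(x)$; this is what one obtains by using a new $\zeta$ for each sample. A credible region is computed from $q(\cdot|y)$ with a single draw of $\zeta$ and is mapped back by $T^{-1}$.

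\subsection{Analytical method}

We measure the JSD and the Kullback-Leibler divergence (KLD) in nats. For distributions $P$ and $P'$,
\begin{equation}
\JSD(P,P')=\min_U\tfrac12\left[\KLD(P\|U)+\KLD(P'\|U)\right],
\label{jsd}
\end{equation}
and the minimum is at $U=(P+P')/2$. The JSD cannot increase under further processing, including marginalization and binning.

We need one inequality for expectations. Let $U=(P+P')/2$ and write $dP=(1+\delta)dU$. Then
\[
\JSD=\tfrac12\E_U\left[(1+\delta)\ln(1+\delta)+(1-\delta)\ln(1-\delta)\right],
\]
which is at least $\E_U\delta^2/2$. For a bounded function $\psi$ and any constant $\psi_0$, we have $\E_P\psi-\E_{P'}\psi=2\E_U[\delta(\psi-\psi_0)]$. The Cauchy-Schwarz inequality gives
\begin{equation}
(\E_P\psi-\E_{P'}\psi)^2\le8\,\JSD(P,P')\,\E_U(\psi-\psi_0)^2 .
\label{CS}
\end{equation}
Taking an indicator for $\psi$ and $\psi_0=1/2$ shows that the total variation distance obeys ${\rm TV}^2\le2\,\JSD$.

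We also use three standard facts about two Gaussian distributions with the same covariance and with means at noise-weighted distance $\mu$~\cite{Bogachev,Cohen}. First, their KLD is $\mu^2/2$. Choosing the midpoint Gaussian for $U$ in Eq.~(\ref{jsd}) then gives $\JSD\le\mu^2/8$. Second, their likelihood ratio has mean $1$ and variance $e^{\mu^2}-1$. Third, by the Neyman-Pearson lemma, an event of probability $p$ under one has a probability $p'$ under the other with
\begin{equation}
|\Phi^{-1}(p')-\Phi^{-1}(p)|\le\mu,
\label{NP}
\end{equation}
where $\Phi$ is the standard normal distribution function.

\section{Results and discussion}\label{sec3}

\subsection{Performance on clean data}

\textbf{Result 1.} \emph{For $g=0$ and any $S$, $\Lambda$ and $\epsilon$, the conditioned data are $h(T\theta)$ plus white noise of unit variance.}

Indeed, $\sum_kw_kz^{t+k}=W(z)z^t$, so the filter turns $h(\theta)$ into $h(T\theta)$ for $t\ge0$. The noise $Wn+\zeta$ is Gaussian with PSD $|W|^2S+Z=1$.

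The network thus receives exactly the kind of data on which it was trained, provided that $T\theta$ lies in the training range. Its errors and coverage at $\theta$ are those found in white-noise validation at $T\theta$. For $\Lambda=0$ no noise is added and the filter $1/W_0$ recovers $x$ from $y$, so the conditioning loses nothing. In particular, the usual time-domain SNR is $\rho=\|W_0h\|$. One network therefore covers every PSD, without the PSD input used in Ref.~\cite{Dax}. Keeping only $N$ samples omits terms of order $N^2|z_j|^{2N}$ from the Fisher matrix. For $\tau=4$ ms and a segment of $0.1$ s, $|z|^{2N}\approx e^{-50}$.

A training prior $\pi'(\vartheta)$ corresponds to the physical prior $\pi'(T\theta)\prod_j|W(z_j)|^2$. For independent priors with uniform phases, this only rescales each amplitude prior by $1/|W(z_j)|$. Any other prior within the training range is obtained by weighting the samples with the ratio of the two priors.

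\subsection{Influence of glitches}

\subsubsection{Glitches at an arbitrary time}

\textbf{Result 2.} \emph{For every network, every data realization $x$ and every admissible glitch,}
\begin{equation}
\JSD\big(Q(x),Q(x+g)\big)\le\frac{\epsilon^2}{8}\|g\|_\Lambda^2\le\frac{\epsilon^2}{8}.
\label{cert}
\end{equation}
\emph{If a credible region covers $T\theta$ with probability $p$ in white noise, its coverage of $\theta$ in contaminated data satisfies}
\begin{equation}
\Phi\big(\Phi^{-1}(p)-\epsilon\big)\le p_g\le\Phi\big(\Phi^{-1}(p)+\epsilon\big).
\label{cov}
\end{equation}
\emph{The same bounds hold for coverage averaged over the prior, even if $g$ depends on $\theta$.}

To prove Eq.~(\ref{cert}), fix $x$. The two network inputs are Gaussian with the covariance of $\zeta$, and their means differ by $Wg$. We have $Z\ge|W|^2S\Lambda/\epsilon^2$, in fact with equality. Hence any vector $u$ supported on the $N$ input samples obeys
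\[
(u\cdot Wg)^2\le\av{|\tilde u|^2|W|^2S\Lambda}\|g\|_\Lambda^2\le\epsilon^2\|g\|_\Lambda^2\,\Var(u\cdot\zeta).
\]
The noise-weighted distance between the means is therefore at most $\epsilon\|g\|_\Lambda$. This bounds the JSD of the inputs as in Eq.~(\ref{cert}), and the network cannot increase it.

To prove Eq.~(\ref{cov}), fix $\theta$ instead. By Result 1 the noise in $y$ is white, and the glitch shifts the mean by at most
\begin{equation}
\mu(g)=\av{|\tilde g|^2/S_\epsilon}^{1/2}\le\epsilon\|g\|_\Lambda .
\label{mu}
\end{equation}
Equation~(\ref{NP}) gives the claim. The lower bound in Eq.~(\ref{cov}) has the increasing derivative $\exp[\epsilon\Phi^{-1}(p)-\epsilon^2/2]$, so it is convex in $p$. Likewise the upper bound is concave. Jensen's inequality extends both to prior averages.

No assumption on the quality of training enters these bounds. With $\epsilon=1$, the joint JSD and all marginal JSDs are at most $1/8$ nat, or about $0.18$ bit, at every injection time. This includes the early times at which Ref.~\cite{Liu} found the largest deviations, and it is well below the reference level of $0.5$ bit used there. A region with $99\%$ coverage in validation keeps at least $90\%$ coverage.

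For an exact network, a single shared draw of $\zeta$ is also stable on average. Fix $g$ and compare the clean joint distribution of $(\vartheta,y)$ with that of $(\vartheta,y-Wg)$. Their KLD is at most $\mu(g)^2/2$, and their conditional distributions are $q(\cdot|y)$ and $q(\cdot|y+Wg)$. The chain rule, and Eq.~(\ref{jsd}) with $U=P'$, bound the mean JSD by $\mu(g)^2/4$.

The filter can be made finite. The proofs of Results 1 and 2 apply unchanged to a real polynomial $V(z)$ with no zeros in the disk and $|V|^2S_\epsilon\le1$, if $\zeta$ is given the PSD $1-|V|^2S$. For piecewise continuous $S_\epsilon$, we can approximate $1/S_\epsilon$ from below by positive even trigonometric polynomials whose logarithms converge in the mean. By the Fej\'er-Riesz theorem each equals $|V|^2$ for such a $V$, and Eq.~(\ref{outer}) gives $V(z)\to W(z)$.

\subsubsection{The limit for any estimator}

Adding noise discards information, so we next ask whether another method could discard less. By Result 1, the Fisher matrix of the full sequence $y$ is
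\begin{equation}
(F_\epsilon)_{ab}=\sum_{t\ge0}\frac{\partial h_t(T\theta)}{\partial\theta_a}\frac{\partial h_t(T\theta)}{\partial\theta_b}.
\end{equation}
Consider any method that maps the data at $t\ge0$ to a distribution $P(x)$ of outputs. It may be a sampler with a glitch model or a network trained on glitches.

\textbf{Result 3.} \emph{(a) Suppose that, for clean data $X=h(\theta)+n$ and all admissible $g$,}
\begin{equation}
\E\,\JSD\big(P(X),P(X+g)\big)\le\epsilon^2\|g\|_\Lambda^2/8 .
\label{hyp}
\end{equation}
\emph{Then, for every bounded function $\psi$ of the output and every parameter direction $u$,}
\begin{equation}
(\partial_u\E_\theta\psi)^2\le(u^{\rm T}F_\epsilon u)\,\Var_\theta\psi
\label{CR}
\end{equation}
\emph{on clean data, whenever the derivative exists.}

\emph{(b) Without assuming Eq.~(\ref{hyp}), let two sources satisfy $\|h(T\theta_1)-h(T\theta_0)\|\le2\epsilon$ and differ by $\Delta$ in some parameter. For one of them there is an admissible glitch under which the estimate of that parameter errs by at least $\Delta/2$ with probability at least $\Phi(-\epsilon)$.}

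Both parts follow by splitting a change of the signal into a glitch and a small remainder. We claim that any real square-summable $d_t$, $t\ge0$, can be written as
\begin{equation}
d_t=a_t+g_t,\qquad\|a\|_S^2+\epsilon^2\|g\|_\Lambda^2=\|Wd\|^2,
\label{split}
\end{equation}
with $a$ and $g$ defined at all times. Extend $d$ by zero to $t<0$. Let $e_t=(Wd)_t$ for $t\ge0$ and $e_t=0$ otherwise, and define $D$ by $\tilde D=\tilde e/W$. The sequence $Wd-e$ vanishes for $t\ge0$. The filter $1/W$ uses only later samples, so $d-D$ vanishes there too. Now set
\begin{equation}
\tilde a=\frac{\epsilon^2}{\epsilon^2+\Lambda}\tilde D,\qquad\tilde g=\frac{\Lambda}{\epsilon^2+\Lambda}\tilde D .
\label{worst}
\end{equation}
Then $a+g=D$, and $\|a\|_S^2+\epsilon^2\|g\|_\Lambda^2=\langle|\tilde D|^2/S_\epsilon\rangle=\av{|\tilde e|^2}$. This proves Eq.~(\ref{split}).

For part (a), we may take $|\psi|\le1$. Apply Eq.~(\ref{split}) to $d=h(\theta+su)-h(\theta)$ and let $s\to0$. Since $\|Wd\|^2=s^2u^{\rm T}F_\epsilon u+o(s^2)$, both $\|a\|_S$ and $\|g\|_\Lambda$ are $O(s)$, and $g$ is admissible for small $s$. Let $m(x)$ and $v(x)$ be the mean and variance of $\psi$ under $P(x)$. We have $\E_{\theta+su}\psi-\E_\theta\psi=I_1+I_2$, with
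\begin{align*}
I_1&=\E[m(X+g)-m(X)],\\
I_2&=\E[m(X+g+a)-m(X+g)].
\end{align*}
By Eq.~(\ref{hyp}), the distance TV between $P(X)$ and $P(X+g)$ tends to zero in the mean. Use Eq.~(\ref{CS}) with $\psi_0=m(X)$, for which $\E_U(\psi-\psi_0)^2\le v(X)+2\,{\rm TV}$. Averaging over $X$ with the Cauchy-Schwarz inequality gives
\[
|I_1|\le\epsilon\|g\|_\Lambda\sqrt{\E v(X)}+o(s).
\]
Next, let $L$ be the likelihood ratio of $n+a$ with respect to $n$, so that $I_2=\E[(L-1)m(X+g)]$. Its variance is $e^{\|a\|_S^2}-1$. Moreover, $\Var\,m(X+g)\to\Var\,m(X)$ because $|m(X+g)-m(X)|\le2\,{\rm TV}$. Thus
\[
|I_2|\le\|a\|_S\sqrt{\Var\,m(X)}+o(s).
\]
Finally, $\E v+\Var\,m=\Var_\theta\psi$. Equation~(\ref{split}) and the Cauchy-Schwarz inequality yield
\[
|I_1+I_2|\le\|Wd\|\sqrt{\Var_\theta\psi}+o(s),
\]
which is Eq.~(\ref{CR}).

For part (b), split $d=h(\theta_1)-h(\theta_0)$. Then $\|a\|_S\le2\epsilon$, and the glitches $\pm g/2$ are admissible. The mean data $h(\theta_0)+g/2$ and $h(\theta_1)-g/2$ differ only by $a$. The events that the estimate is closer than $\Delta/2$ to each of the two true values are disjoint. By Eq.~(\ref{NP}) with $\mu=2\epsilon$, they cannot both have probability above $\Phi(\epsilon)$ under their respective sources. This completes the proof.

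Equation~(\ref{CR}) says that the output has Fisher information at most $F_\epsilon$. For a bounded, locally unbiased estimate $\hat\theta$, the choice $\psi=w\cdot\hat\theta$ and $u=F_\epsilon^{-1}w$ gives ${\rm Cov}\,\hat\theta\succeq F_\epsilon^{-1}$. The conditioned data $y$ satisfy Eq.~(\ref{hyp}), and their information tends to $F_\epsilon$ as $N\to\infty$. The conditioning is therefore optimal for all sources and all parameters at once. This statement concerns the information passed to the network. As in any Bayesian analysis at high SNR, a single posterior draw has about twice the mean squared error of the posterior mean.

\subsubsection{Dependence on the SNR of glitches}\label{snr}

We now evaluate this limit. Taking the modulus of Eq.~(\ref{outer}) gives
\begin{equation}
K(z)\equiv\left|\frac{W_0(z)}{W(z)}\right|=\exp\av{\frac{\mathcal P_z}{2}\ln\left(1+\frac{\Lambda}{\epsilon^2}\right)},
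\label{K}
\end{equation}
where $\mathcal P_z=(1-|z|^2)/|e^{i\nu}-z|^2$ is the Poisson kernel. For $\Lambda=R^2\mathbf 1_B$, this becomes
\begin{equation}
K=\left(1+\frac{R^2}{\epsilon^2}\right)^{\omega/2},\qquad\omega=\av{\mathcal P_z\mathbf 1_B}.
\label{law}
\end{equation}
The exponent $\omega$ is the harmonic measure of $B$ seen from $z$. It is less than $1$ unless $B$ contains all frequencies.

\textbf{Result 4.} \emph{(a) Let the $z_j$ be free parameters. Relative to the standard Gaussian analysis, the bound $F_\epsilon^{-1}$ on $(2\pi\sigma_{f_j})^2+\sigma_{1/\tau_j}^2$ is larger by exactly $K(z_j)^2$. For a single Kerr mode, the bounds on $\sigma_{M_f}^2$ and $\sigma_{\chi_f}^2$, averaged over the phase, are larger by the same factor.}

\emph{(b) For a single Kerr mode, under the conditions of Appendix~\ref{app}, the best error on $M_f$ and $\chi_f$ that can be guaranteed near a source against all admissible glitches is of order $K/\rho$, with $K$ evaluated at $\epsilon=1$. The constants do not depend on $S$, $\Lambda$ or $\rho$. For a band, this order is $(1+R)^\omega/\rho$.}

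For part (a), a variation of the conditioned signal is
\[
\re\sum_j\left(\delta c_j'\,z_j^t+\xi_j\,tz_j^{t-1}\right),\qquad \xi_j=c_j'\,\delta z_j .
\]
In the variables $(\delta c_j',\xi_j)$, the Fisher matrix depends only on the $z_j$. It is nonsingular because the $z_j$ and their conjugates are distinct. The bound on the covariance of $\xi_j$ is thus independent of the amplitudes, the PSD and the envelope. It follows that the bound on $\E|\delta z_j|^2$ is proportional to $|c_jW(z_j)|^{-2}$, which is the first claim. For one mode, $\beta$ is a reparametrization of $z$. Replacing $W_0$ by $W$ divides $|c'|$ by $K$ and shifts the phase of $c'$ by a constant. The phase average removes this shift.

We now make part (b) precise and prove it, using the constants $b$ and $b'$ of Appendix~\ref{app}. Equation~(\ref{A1}) gives
\begin{equation}
\rho/(b'K)\le|c'|\le\rho/(bK).
\label{amp}
\end{equation}
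For the lower bound, take a second source with the same $c'$ and with mass or spin changed by $\Delta=2bK/(b'\rho)$. We assume that $\Delta$ is small enough to stay in the prior range. By Eqs.~(\ref{A2}) and (\ref{amp}), the conditioned signals differ by at most $2$. Result 3(b) shows that every method has, for one of these sources and some admissible glitch,
\begin{equation}
\text{error}\ge\frac{b}{b'}\frac K\rho
\label{lower}
\end{equation}
with probability at least $\Phi(-1)>0.15$.

For the upper bound, the norm of $N$ white-noise samples exceeds $\sqrt N+\sqrt{2\ln(1/\alpha)}$ with probability at most $\alpha$. Together with Eq.~(\ref{mu}), this shows that
\begin{equation}
\|y-h(T\theta)\|_N\le r(\alpha)\equiv1+\sqrt N+\sqrt{2\ln(1/\alpha)}
\label{r}
\end{equation}
with probability at least $1-\alpha$. The least-squares fit to $y$ is then within $2r(\alpha)$ of $h(T\theta)$. Equations~(\ref{A3}) and (\ref{amp}) give
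\begin{equation}
|\hat\beta-\beta|\le2r(\alpha)\frac{b'}{b}\frac K\rho .
\label{upper}
\end{equation}
This proves part (b), without a linear-signal approximation. By Eq.~(\ref{cov}), any network with errors of order $1/|c'|$ in white noise reaches the same rate.

The standard analysis does not reach it. Take any two remnants, both with SNR $\rho$, and let $\omega_*$ be the smaller of their exponents. Apply Eq.~(\ref{split}) to $h(\theta_1)-h(\theta_0)$ with $\Lambda/\epsilon^2=\lambda\mathbf 1_B$. Equations~(\ref{A1}) and (\ref{amp}) give
\[
\|a\|_S^2+\rho_g^2/\lambda\le(2b'\rho/b)^2(1+\lambda)^{-\omega_*}.
\]
Since $h(\theta_0)+g=h(\theta_1)-a$, the least-squares fit to $W_0x$ is within $2\|a\|_S+2r(\alpha)$ of $W_0h(\theta_1)$ with probability at least $1-\alpha$. By Eq.~(\ref{A3}), the maximum-likelihood estimate then lies within $O(\lambda^{-\omega_*/2}+1/\rho)$ of the wrong remnant. For a fixed large $\lambda$, this requires only $\rho_g=O(\rho)$. In contrast, Eq.~(\ref{upper}) tends to zero whenever $\rho\to\infty$ with $R=o(\rho^{1/\omega})$, and Eq.~(\ref{lower}) shows that this range cannot be extended.

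The kernel $\mathcal P_z$ is the normalized power spectrum of the mode $z^t$, so $\omega$ is the fraction of that power in the band. One might expect to remove the band and keep a fraction $1-\omega$ of $\rho^2$ for any $R$. Result 4 rules this out. A perfect band-stop filter needs data from before the start time, where the signal is unknown. The power law has the same origin as the two-constants theorem for analytic functions~\cite{Ransford}.

Integrating the Poisson kernel for a mode $(f,\tau)$ gives
\begin{align}
\omega&=\sum_{\pm}\left[A(f_+\pm f)-A(f_-\pm f)\right],\label{omega}\\
A(\phi)&=\frac1\pi\arctan\left[\coth\frac{\Delta t}{2\tau}\,\tan(\pi\phi\Delta t)\right],\nonumber
\end{align}
where $A$ is extended continuously past the Nyquist frequency. The test remnant of Ref.~\cite{Liu} has $M_f=67M_\odot$ and $\chi_f=0.67$, so $f\approx250$ Hz and $\tau\approx4$ ms~\cite{BCW}. Table~\ref{tab1} lists the resulting costs.

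\begin{table}[t]
\centering
\setlength\tabcolsep{7pt}
\renewcommand{\arraystretch}{1.2}
\caption{The exponent $\omega$ and the error factor $K$ from Eqs.~(\ref{law}) and (\ref{omega}), for $f=250$ Hz, $\tau=4$ ms, a sampling rate of 2048 Hz and $\epsilon=1$.}
\begin{tabular}{ccccc}
\hline\hline
Band (Hz)&$\omega$&$R=14$&$R=100$&$R=1000$\\
\hline
$[30,100]$&0.036&1.10&1.18&1.28\\
$[30,250]$&0.47&3.4&8.6&25\\
$[30,500]$&0.93&12&73&620\\
All&1&14&100&1000\\
\hline\hline
\end{tabular}
\label{tab1}
\end{table}

Protection against glitches well below the mode frequency costs little, even when they are very loud. For the band $[30,250]$ Hz and the glitch SNR of 14 used in Ref.~\cite{Liu}, the factor is $3.4$. Allowing an illustrative leakage $\eta=0.01$ in Eq.~(\ref{leak}) raises it to $6.2$. For comparison, delaying the start time past a glitch that fills the first 10 ms removes that glitch completely, but costs $e^{10/4}\approx12$ and requires its time to be known. With $K=3.4$, the injections of Ref.~\cite{Liu} at $\rho\approx50$ and $\rho\approx12$ have effective SNRs of about $15$ and $3.5$. The first remains informative. For the second, Result 3 shows that no choice of architecture or training can give both this stability and high precision.

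\subsubsection{Glitches of unknown SNR}

So far, the cost is set by $R$ and is paid even when no glitch occurs. For point estimates, this can be avoided with the intersection rule of adaptive estimation~\cite{Lepski,GN}. Consider one Kerr mode and a known band $B$.

For $k=0,1,2,\dots$, let $y^{(k)}$ be the data conditioned with $\Lambda/\epsilon^2=(4^k-1)\mathbf 1_B$. Level $k=0$ is the standard analysis. Put $r_l=r\big(\alpha/[(l+1)(l+2)]\big)$ and define
\begin{equation}
\mathcal C_k=\bigcap_{l\ge0}\Big\{\beta:\min_c\|y^{(k+l)}-h(\beta,c)\|_N\le r_l\Big\}.
\end{equation}
Let $\hat k$ be the smallest level for which $\mathcal C_k$ is not empty, and take any $\hat\beta\in\mathcal C_{\hat k}$.

\textbf{Result 5.} \emph{For any glitch in $B$, let $k_*\ge0$ be the smallest integer with $2^{k_*}\ge\rho_g$. With probability at least $1-\alpha$, we have $\hat k\le k_*$ and}
\begin{equation}
|\hat\beta-\beta|\le2r_{k_*}\frac{b'}{b}\,\frac{(1+2\rho_g)^\omega}{\rho}.
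\label{adapt}
\end{equation}

At every level $k\ge k_*$, Eq.~(\ref{mu}) gives $\mu(g)=2^{-k}\rho_g\le1$, so Eq.~(\ref{r}) applies. Since $\sum_l1/[(l+1)(l+2)]=1$, with probability at least $1-\alpha$ every $y^{(k_*+l)}$ is within $r_l$ of its true signal. On this event $\beta\in\mathcal C_{k_*}$, and hence $\hat k\le k_*$. At level $k_*$, some waveform with parameters $\hat\beta$ is within $r_{k_*-\hat k}$ of the data, and the true signal is within $r_0$. The two are thus at most $2r_{k_*}$ apart. At this level $K=2^{k_*\omega}\le(1+2\rho_g)^\omega$. Equations~(\ref{A3}) and (\ref{amp}) then give Eq.~(\ref{adapt}).

The factor $r_{k_*}$ grows only as $\sqrt{\ln\ln\rho_g}$. Up to this factor, the estimate matches the lower bound for a known glitch SNR. On clean data $k_*=0$, so the rule selects the standard level with probability at least $1-\alpha$, and its error is of order $1/\rho$. The proof is unchanged if the levels stop at any maximum that is at least $k_*$.

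\section{Conclusion}\label{sec4}

We have shown how to turn a ringdown network trained in white noise into an estimator with guaranteed behavior under glitches. The findings fall into two groups. Firstly, a filter and an injection of noise reproduce the training distribution exactly, for any known PSD and any number of modes. They bound the JSD and the loss of coverage for all admissible glitches, whatever their time and shape. This replaces the conditional reliability reported in Ref.~\cite{Liu} by a uniform guarantee. Secondly, no method with the same stability retains more Fisher information. For band-limited glitches, the unavoidable error grows as the power $\omega<1$ of the glitch SNR, and this power is attained even when that SNR is unknown.

The scope of these results has four limits. First, the guarantees of Result 2 need an envelope that contains the glitch, including its leakage; Result 5 adapts only the point estimate. Second, the lower bounds concern the whole admissible class and the data after the start time in one detector. A narrower glitch model, such as one with a fixed duration of 10 ms, a merger model or a second detector may permit better precision. Third, we assume that the PSD is known and that Eq.~(\ref{wave}) holds from the start time. Fourth, the conditioning preserves the accuracy of the network in white noise, so that accuracy must still be validated.

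Future work could estimate envelopes from glitch catalogs and determine the filter lengths needed for real spectra. The waveforms in Eq.~(\ref{worst}) provide explicit injections for testing other pipelines. An extension to detector networks with shared mode amplitudes would also be useful.

\appendix
\section{Waveform inequalities}\label{app}

Let $h_t(\beta,c)=\re\,[c\,z(\beta)^t]$ and $N\ge4$. We measure the mass in a fixed unit and let $\beta$ range over a compact box. We assume that, on this box, the mode frequency stays strictly between zero and the Nyquist frequency, and that $z(\beta)$ is smooth and one-to-one with nonsingular Jacobian. Then $|z|$ is bounded away from $1$, ${\rm Im}\,z$ is bounded away from $0$, and $|z(\beta)-z(\beta_1)|$ is comparable to $|\beta-\beta_1|$.

There are constants $0<b\le b'$, depending only on the box and on $\Delta t$, such that for all $\beta,\beta_1,c,c_1$,
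\begin{gather}
b|c|\le\|h(\beta,c)\|\le b'|c|,\label{A1}\\
\|h(\beta,c)-h(\beta_1,c)\|\le b'|c|\,|\beta-\beta_1|,\label{A2}\\
\|h(\beta,c)-h(\beta_1,c_1)\|_N\ge b|c|\,|\beta-\beta_1|.\label{A3}
\end{gather}
The upper bounds hold because $\sum_t|z|^{2t}$ and $\sum_tt^2|z|^{2t-2}$ are uniformly bounded. For the lower bound in Eq.~(\ref{A1}), the real-linear map $c\mapsto(\re\,c,\re\,cz)$ has determinant $-{\rm Im}\,z$. Its inverse is therefore uniformly bounded.

For Eq.~(\ref{A3}), write $z_1=z(\beta_1)$ and apply the operator
\[
d_t\mapsto d_{t+2}-2(\re\,z_1)\,d_{t+1}+|z_1|^2d_t
\]
to the difference of the two waveforms at $t=0,1$. This uses four samples, and the operator has norm at most $4$. It annihilates $h(\beta_1,c_1)$ and multiplies the amplitude $c$ by $(z-z_1)(z-\bar z_1)$. The modulus of this factor is at least $|z-z_1|\,{\rm Im}(z+z_1)$. The bounded inverse found above then gives Eq.~(\ref{A3}).

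\end{document}
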